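\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{exam}[lemma]{Example}

\newcommand{\Ni}{\mathbf{N}}
\newcommand{\Zi}{\mathbf{Z}}
\newcommand{\Ri}{\mathbf{R}}
\newcommand{\Ti}{\mathbf{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\RRe}{Re}
\DeclareMathOperator{\IIm}{Im}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\supp}{supp}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1}\quad}

\begin{document}

\title{Holomorphic semigroups and degenerate differential operators with analytic coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which second-order operators with nonnegative characteristic form and real analytic coefficients on a compact manifold $M$ generate a holomorphic semigroup. This happens on one of the spaces $L_p(M)$, $1\le p<\infty$, and $C(M)$ if and only if it happens on all of them, if and only if the form is sectorial, and if and only if in time $t$ the drift moves each point a control distance $O(t^{1/2})$. No ellipticity or bracket condition is assumed, and the leading coefficients may be complex. The theorem is false for $C^\infty$ coefficients: we construct a symmetric sum of two squares on the three-dimensional torus whose semigroup is not holomorphic on $L_1$.
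\end{abstract}

\section{Introduction}\label{S1}

A sectorial form gives a holomorphic semigroup on $L_2$, however degenerate it is. This is the theorem of Arendt and ter Elst \cite{AE1}, who applied it to differential operators in pure divergence form. It leaves three questions. Which degenerate operators have a sectorial form once there is a drift? Does the form method find every holomorphic generator among them? And does holomorphy persist on $L_1$ and on the continuous functions? (For real coefficients, \cite{AE1} Corollary~4.9 gives a contraction semigroup on $L_1$, but no holomorphy.) We answer all three questions for operators with analytic coefficients on a compact manifold.

Let $M$ be a compact real analytic Riemannian manifold without boundary, of dimension $d$. Let $A$ be an analytic field of real positive semidefinite quadratic forms on $T^*M$, extended to complex covectors as Hermitian forms. Its rank may vary arbitrarily. Let $G$ be an analytic field of sesquilinear forms on the complex covectors, and suppose that there is a $\kappa\ge1$ such that
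\begin{equation}\label{e1.1}
A(\xi)\le\kappa\RRe G(\xi,\xi)
\quad\mbox{and}\quad
|G(\xi,\eta)|\le\kappa\,A(\xi)^{1/2}A(\eta)^{1/2}
\end{equation}
for all complex $\xi,\eta$. One may take $G=A$. More generally, (\ref{e1.1}) holds if $G$ is real or symmetric and is pointwise sectorial as in \cite{AE1} Lemma~4.1, with $A$ its real symmetric part. Let $X$ be a real analytic vector field and $c$ a complex-valued analytic function. Define the forms $a$ and $h$ and the differential operators $P$ and $H$, all with domain $C^\infty(M)$, by
\[
a(u,v)=(Pu,v)=\int_M G(du,dv)+\int_M(Xu+cu)\,\overline v,
\qquad
h(u)=(Hu,u)=\int_M A(du).
\]
Every real second-order operator with analytic coefficients and nonnegative characteristic form can be written as $-P$.

Let $\Sigma_\theta=\{re^{i\alpha}:r\ge0,\ |\alpha|\le\theta\}$. The form $a$ is {\bf sectorial} with {\bf semi-angle} $\theta\in[0,\frac\pi2)$ if there is a $\gamma\in\Ri$ such that $a(u)-\gamma\|u\|_2^2\in\Sigma_\theta$ for all $u$, where $a(u)=a(u,u)$. A Lipschitz curve $x(\cdot)$ is {\bf subunit} for $A$ if $|\xi(\dot x(t))|^2\le A(\xi)$ for a.e.\ $t$ and all $\xi\in T^*_{x(t)}M$. The {\bf control distance} $d_A(x,y)\in[0,\infty]$ is the infimum of the times in which a subunit curve can join $x$ to $y$. We write $e^{tX}$ for the flow of $X$.

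\begin{thm}[Analytic case]\label{t1}
The following conditions are equivalent.
\begin{itemize}
\item[\rm(i)] There is a $K$ such that $d_A(x,e^{tX}x)\le K|t|^{1/2}$ for all $x\in M$ and $|t|\le1$.
\item[\rm(ii)] The form $a$ is sectorial.
\item[\rm(iii)] There is a $K$ such that $\|Xu\|_2\le K(\|Hu\|_2+\|u\|_2)$ for all $u\in C^\infty(M)$.
\item[\rm(iv)] In at least one of the spaces $L_p(M)$, $p\in[1,\infty)$, and $C(M)$, some extension of $-P$ generates a holomorphic $C_0$-semigroup.
\item[\rm(v)] In each of these spaces the closure of $-P$ generates a holomorphic $C_0$-semigroup.
\end{itemize}
If $a$ has semi-angle $\theta$, then all the semigroups in {\rm(v)} are holomorphic on the interior of $\Sigma_{\frac\pi2-\theta}$.
\end{thm}

So in this class the form method misses nothing, and its conclusion holds on every $L_p$ in the same sector. In particular, the closure of $-H$ always generates a holomorphic semigroup of angle $\frac\pi2$ on $L_1(M)$ and on $C(M)$. Even this special case depends on analyticity. Set $\Ti=\Ri/2\pi\Zi$ and $\theta_p=\arccos|1-\frac2p|$. By Liskevich--Perelmuter \cite{LP}, every symmetric submarkovian semigroup is holomorphic on $L_p$ with angle at least $\theta_p$ if $1<p<\infty$.

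\begin{thm}[Smooth case]\label{t2}
There exist $w_1,w_2\in C^\infty(\Ti^2,\Ri)$ such that the semigroup on $\Ti^3$ generated by
\[
(\partial_{x_1}+w_1(x)\,\partial_y)^2+(\partial_{x_2}+w_2(x)\,\partial_y)^2
\]
has angle of holomorphy exactly $\theta_p$ on $L_p$ for all $p\in(1,\infty)$. It is holomorphic neither on $L_1(\Ti^3)$ nor on $C(\Ti^3)$.
\end{thm}

For strongly elliptic operators, holomorphy on the continuous functions and on $L_1$ is due to Stewart \cite{Ste} and Amann \cite{Ama}; see also Ouhabaz \cite{Ouh}. For degenerate operators much is known in one dimension \cite{CMP}, \cite{Met} and for degeneracy of a prescribed type at a boundary \cite{AM}. Sectoriality on $L_p$ for smooth degenerate operators in divergence form is studied in \cite{Do}. The usual sufficient condition on a drift is $|\xi(X)|^2\le KA(\xi)$, as in \cite{AE2} Example~7.1. For sums of squares with H\"ormander's condition, the theory of Rothschild--Stein \cite{RS} also admits commutators of length two as drifts, and Street \cite{Str2} proves Gaussian bounds for general maximally subelliptic operators. Neither condition on the drift is necessary (Example~\ref{x5.4}). For Ornstein--Uhlenbeck semigroups on $L_2$ of the invariant measure, the equivalence of holomorphy and sectoriality is due to Goldys \cite{Gol}. We know of no earlier necessary and sufficient condition for arbitrary degeneracy in several variables. Failure of holomorphy on $L_1$ was shown by Voigt \cite{Voi}, Kunstmann \cite{Kun} and Perelmuter \cite{Per}, using unbounded coefficients or irregular domains. Theorem~\ref{t2} uses neither.

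The main tool is Proposition~\ref{p2.2}, which rescales an analytic positive matrix field to a uniformly subelliptic one. The induction in its proof is modelled on that of Fefferman--Phong \cite{FP} and Fefferman--S\'anchez-Calle \cite{FS}, who assume subellipticity. Scaling maps for vector fields go back to Nagel--Stein--Wainger \cite{NSW}, and Street \cite{Str1} constructed them for analytic vector fields without H\"ormander's condition. Here $A$ need not be subelliptic or a sum of squares. We apply the proposition to the viscous forms $A+\eps|\cdot|^2$, as in \cite{AE1} Subsection~4.1, and all constants are independent of $\eps$. Section~\ref{S3} contains the local estimates and Section~\ref{S4} the proof of Theorem~\ref{t1}. In Section~\ref{S5} we deduce the Kato square root property and an algebraic form of Condition~(i). Theorem~\ref{t2} is proved in Section~\ref{S6}. We do not treat boundaries, and we have no characterization for $C^\infty$ coefficients.

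Throughout, $K$ is a constant which may change from line to line, and $D^\dagger$ is the formal adjoint of a differential operator $D$.

\section{Scaling of analytic families}\label{S2}

Let $(f_\iota)_{\iota\in I}$ be a family of real analytic maps from a ball centred at $0\in\Ri^n$ into a finite dimensional vector space. We call it {\bf admissible} if there exist a compact $Q\subset\Ri^m$, a map $q\colon I\to Q$ and an analytic map $F$ on a neighbourhood of $Q\times\{0\}$ such that $f_\iota=F(q(\iota),\cdot\,)$ on a ball which is independent of $\iota$. We shrink this ball when convenient and mostly drop the index.

Bounded families of constants are admissible, and so are finite unions of admissible families. One may always take $Q=\overline{q(I)}$. It follows that admissibility is preserved by sums, products, derivatives, integration in one variable, composition with admissible maps which vanish at $0$, and flows of admissible vector fields. It is also preserved by reciprocals if $f(0)=1$, and by inverse maps if $f(0)=0$ and $Df(0)=I$. An admissible family is bounded in $C^\infty$ on a fixed ball, and each sequence in it has a subsequence which converges there in $C^\infty$ to an analytic map. We call these maps the {\bf limits} of the family.

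The next lemma is a form of a known finiteness property of analytic functions, cf.\ \cite{SS}.

\begin{lemma}\label{l2.1}
Let $(f_\iota)$ be admissible. Then one has the following.
\begin{itemize}
\item[\rm(a)] Split the variables as $(t,y)\in\Ri^k\times\Ri^{n-k}$. There exist $N\in\Ni$ and admissible scalar families $g_\alpha$ such that $f(t,y)=\sum_{|\alpha|\le N}g_\alpha(t,y)\,\partial_t^\alpha f(0,y)$.
\item[\rm(b)] There exist $\nu_\iota\ge0$ and an admissible family $(\hat f_\iota)$ with no zero limit such that $f_\iota=\nu_\iota\hat f_\iota$.
\item[\rm(c)] If $c_\iota\in\Ri$ and the maps $c_\iota f_\iota$ are uniformly bounded on some ball, then they form an admissible family.
\item[\rm(d)] If $n=1$, then for each small $\eta>0$ there is a $K$ such that $\sup_{|t|\le\eta}|f_\iota(t)|\le K\int_0^\eta|f_\iota|$ for all $\iota$.
\end{itemize}
\end{lemma}

\begin{proof}
`(a)'. Let $q_0\in Q$, let $\mathcal O$ be the Noetherian local ring of analytic germs at $(q_0,0,0)$ and $\mathfrak m$ its maximal ideal. Regard $F$ as an element of $\mathcal O^l$. The submodule $\mathcal N$ generated by all the germs $\partial_t^\alpha F(q,0,y)$ is generated by finitely many of them. Taylor's formula in $t$ gives $F\in\mathcal N+\mathfrak m^j\mathcal O^l$ for all $j$. So $F\in\mathcal N$ by Krull's intersection theorem. Now cover $Q$ by finitely many compact sets on which the resulting identity holds.

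`(b)'. Apply (a) with $k=n$ and set $\nu=\max_{|\alpha|\le N}|\partial^\alpha f(0)|$. If $\nu\ne0$, put $\hat f=f/\nu=\sum g_\alpha\,\partial^\alpha f(0)/\nu$. If $\nu=0$, then $f=0$ and we let $\hat f$ be a constant unit vector. Then $\hat f$ is admissible and $\max_{|\alpha|\le N}|\partial^\alpha\hat f(0)|=1$.

`(c) and (d)'. The limits of $\hat f$ are analytic and non-zero. By compactness, the $L_1$-norms of the $\hat f_\iota$ over any fixed non-empty open subset of the ball are bounded away from $0$. This gives (d). In (c) it shows that the numbers $c_\iota\nu_\iota$ are bounded.
\end{proof}

We view a symmetric matrix field $B$ as a form on covectors. So its pull-back is $\Phi^*B=(D\Phi)^{-1}(B\circ\Phi)(D\Phi)^{-T}$, and its columns are vector fields. Let $\mathcal L(B)$ be the smallest module of germs of analytic vector fields at $0$ which contains the columns and is closed under commutators. We say that $B$ is {\bf bracket generating} if the values at $0$ of the elements of $\mathcal L(B)$ span $\Ri^n$. This property does not depend on the coordinates.

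Suppose that $\Phi$ is admissible, $\Phi(0)=0$ and each $\Phi_\iota$ has a constant non-zero Jacobian determinant. Then by Cramer's rule the pull-back of an admissible family of vector fields or matrices is of the form $c_\iota f_\iota$ with $f$ admissible. By Lemma~\ref{l2.1}(c) {\em it is admissible as soon as it is bounded}. We use this repeatedly.

\begin{prop}\label{p2.2}
Let $(A_\iota)$ be an admissible family of real symmetric $n\times n$ matrix fields which are positive definite on a common ball in $\Ri^n$. Then there is an admissible family $(\Phi_\iota)$ with $\Phi_\iota(0)=0$ such that
\begin{itemize}
\item[\rm(a)] on a common ball each $\Phi_\iota$ is injective and has a constant non-zero Jacobian determinant,
\item[\rm(b)] the family $(\Phi_\iota^*A_\iota)$ is admissible, and,
\item[\rm(c)] every limit of this family is bracket generating.
\end{itemize}
\end{prop}

No uniform lower bound on the $A_\iota$ is assumed.

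\begin{proof}
We use induction on $n$, the case $n=0$ being void. The map $\Phi$ will be a composition $\Phi_1\circ\Phi_2\circ\Phi_3\circ\Phi_4$.

\step1 Set $\delta=\|A(0)\|^{1/2}>0$. If $|\xi|=1$, then
\[
0\le A(\pm se_j)\xi\cdot\xi\le\delta^2\pm s\,\partial_jA(0)\xi\cdot\xi+Ks^2
\]
for small $s$. Taking for $s$ a small fixed multiple of $\delta$ gives $\|\partial_jA(0)\|\le K\delta$. Hence $\|A(x)\|\le K(\delta^2+|x|^2)$. Choose an orthogonal matrix $O$ with $A(0)Oe_1=\delta^2Oe_1$ and set $\Phi_1(x)=\delta Ox$. Then $A^1=\Phi_1^*A$ is bounded, so admissible, and $A^1(0)e_1=e_1$.

\step2 Let $Y=A^1e_1/A^1_{11}$ and $\Phi_2(t,y)=e^{tY}(0,y)$, where $(t,y)\in\Ri\times\Ri^{n-1}$. Then $\Phi_2$ is admissible and $D\Phi_2(0)=I$. Its first component is $t$ and it maps $\partial_t$ to $Y$. So $A^2=\Phi_2^*A^1$ is admissible and block diagonal,
\[
A^2=\alpha\oplus A',\qquad\alpha(0)=1,
\]
where $A'(t,y)$ is a positive definite matrix of size $n-1$.

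\step3 Fix a small $\eta>0$ and set $\bar A(y)=\int_0^\eta A'(t,y)\,dt$. This family is admissible and positive definite. Apply Lemma~\ref{l2.1}(d) to the functions $t\mapsto A'(t,y)\xi\cdot\xi$, with $y$ and the unit vector $\xi$ as additional indices. Also apply Lemma~\ref{l2.1}(a) to $A'$ and integrate over $t$. One obtains, for $|t|\le\eta$ and small $y$,
\begin{equation}\label{e2.1}
A'(t,y)\le K\bar A(y)
\quad\mbox{and}\quad
\bar A(y)=\sum_{k\le N}g_k(y)\,\partial_t^kA'(0,y),
\end{equation}
with admissible scalar $g_k$. Let $\Psi$ be the family which the induction hypothesis gives for $\bar A$. Set $\bar B=\Psi^*\bar A$ and $\Phi_3(t,z)=(t,\Psi(z))$. Then
\[
B:=\Phi_3^*A^2=(\alpha\circ\Phi_3)\oplus B',\qquad B'(t,\cdot)=\Psi^*A'(t,\cdot).
\]
By (\ref{e2.1}) one has $0\le B'\le K\bar B$. So $B'$ is bounded and $B$ is admissible. Moreover,
\begin{equation}\label{e2.2}
\bar B(z)=\sum_{k\le N}g_k(\Psi(z))\,\partial_t^kB'(0,z).
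\end{equation}

Consider a limit of $B$. Passing to a subsequence we may assume that $\bar B$ and the $g_k\circ\Psi$ converge too, and we use the same letters for the limits. Since $\alpha(0)=1$, the module $\mathcal L(B)$ contains $\partial_t$. It therefore contains the columns of all the $\partial_t^kB'$. Take the elements of $\mathcal L(B)$ which have no $\partial_t$-component and restrict them to $t=0$. The restrictions form a module which is closed under commutators, and by (\ref{e2.2}) it contains the columns of $\bar B$. Since $\bar B$ is bracket generating, so is $B$.

\step4 The Jacobian determinant of $\Phi_1\circ\Phi_2\circ\Phi_3$ is a non-zero constant times $j=(\det D\Phi_2)\circ\Phi_3$. Here $j$ is admissible and $j(0)=1$. Let $\Phi_4$ be the inverse of
\[
z\mapsto\Big(\int_0^{z_1}j(s,z_2,\ldots,z_n)\,ds,\ z_2,\ldots,z_n\Big).
\]
Then $\Phi_4$ is admissible, $D\Phi_4(0)=I$ and $\Phi$ has a constant Jacobian determinant. Pulling back by $\Phi_4$ preserves (b) and (c). Finally, each of the four factors is admissible, fixes $0$ and is injective on a common ball. So the same holds for $\Phi$.
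\end{proof}

\section{Estimates at the unit scale}\label{S3}

Let $U$ be a ball centred at $0\in\Ri^d$. Set $\Lambda=(I-\Delta)^{1/2}$ and $\|v\|_{(s)}=\|\Lambda^sv\|_2$. Cut-off functions belong to $C_c^\infty(U)$ and take values in $[0,1]$. We write $\chi\prec\chi'$ if $\chi'=1$ near $\supp\chi$. For a real positive semidefinite matrix field $B$ set $b(v)=\int B(\nabla v)$. We use the calculus of the symbol classes $S^m=S^m_{1,0}$ and the Fefferman--Phong inequality: if $0\le f\in S^2$, then the Weyl quantization satisfies $(f^wv,v)\ge-K\|v\|_2^2$. (See \cite{Hor} Sections~18.1 and 18.6.) The constants in these results depend only on finitely many symbol seminorms.

The first lemma is H\"ormander's inequality. We recall Kohn's proof \cite{Koh} because we need uniform constants.

\begin{lemma}\label{l3.1}
Let $(B_\iota)$ be an admissible family of positive semidefinite matrix fields all of whose limits are bracket generating. If $U$ is small enough, then there are $\sigma\in(0,1]$ and $K$ such that
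\begin{equation}\label{e3.1}
\|v\|_{(\sigma)}^2\le K\,(b(v)+\|v\|_2^2)
\end{equation}
for all $\iota$ and $v\in C_c^\infty(U)$.
\end{lemma}

\begin{proof}
By compactness there is an $N$ such that for each $\iota$ some $d$ commutators of the columns, of length at most $N$, have a determinant which is bounded away from $0$ on a fixed ball, uniformly in $\iota$. Let $\overline U$ lie inside this ball and cut off all vector fields outside $\overline U$. Set $E=b(v)^{1/2}+\|v\|_2$. Each column $Y$ satisfies $\|Yv\|_2\le KE$.

Suppose that $Z$ is a real vector field with $\|Zv\|_{(\tau-1)}\le KE$, where $\tau\in(0,1]$. Set $W=[Y,Z]$ and $R=\Lambda^{\tau-2}W$. Then
\[
\|Wv\|_{(\tau/2-1)}^2=(Zv,Y^\dagger Rv)-(Yv,Z^\dagger Rv).
\]
The operators $R$, $Y^\dagger R+RY$ and $Z^\dagger R+RZ$ have order $\tau-1$. So both terms are bounded by $KE^2$. By induction all commutators of length at most $N$ satisfy $\|Wv\|_{(\sigma-1)}\le KE$ with $\sigma=2^{1-N}$. The $\partial_j$ are combinations of them with uniformly smooth coefficients.
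\end{proof}

Consider a set of pairs $(B,L)$, where $B$ is a real positive semidefinite matrix field on $U$ and $L$ is a second-order differential operator with principal symbol $p$. We call the set {\bf uniform} if $B$ and the coefficients of $L$ are bounded in $C^\infty(U)$ and there are $\mu,K>0$ such that
\[
|p(x,\xi)|\le K\,B(x)\xi\cdot\xi
\quad\mbox{and}\quad
\RRe(Lv,v)\ge\mu\,b(v)-K\|v\|_2^2
\]
for all $x\in U$, $\xi\in\Ri^d$ and $v\in C_c^\infty(U)$.

\begin{lemma}\label{l3.2}
Let $s\ge0$, $\chi\prec\chi'$ and $T=\chi\Lambda^s\chi$. For each uniform set there is a $K$ such that
\begin{equation}\label{e3.2}
\RRe(TLu,Tu)\ge\tfrac\mu2\,b(Tu)-K\|\chi'u\|_{(s)}^2
\end{equation}
for all $(B,L)$ in the set and all $u\in C^\infty(U)$.
\end{lemma}

\begin{proof}
We may replace $u$ by $\chi'u$, and multiply $B$ and $L$ by a cut-off function which equals $1$ near $\supp\chi'$. It suffices to show that
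\begin{equation}\label{e3.3}
|([T,L]u,Tu)|\le K\|u\|_{(s)}\big(b(Tu)^{1/2}+\|u\|_{(s)}\big).
\end{equation}
Modulo $S^s$ the symbol of $[T,L]$ is a multiple of the Poisson bracket of $\chi^2\langle\xi\rangle^s$ and $p$. So $[T,L]$ is an operator of order $s$ plus a finite sum of terms $q^wT'$. Here $T'$ has order $s$ and $q\in S^1$ is the real or imaginary part of $\partial_{\xi_k}p$ or of $\langle\xi\rangle^{-1}\partial_{x_k}p$.

Set $\beta=B\xi\cdot\xi$. A nonnegative function $f$ on $\Ri^d$ satisfies $|\nabla f|^2\le2f\sup\|\nabla^2f\|$. Apply this, in $x$ and in $\xi$, to $K\beta\pm\RRe p$ and $K\beta\pm\IIm p$. It gives $q^2\le K\beta$. The operators $(q^w)^2-(q^2)^w$ and $\beta^w+\divv B\nabla$ have order $0$. Hence the Fefferman--Phong inequality gives $\|q^wv\|_2^2\le K(b(v)+\|v\|_2^2)$. Since $q^w$ is symmetric, (\ref{e3.3}) follows.
\end{proof}

\begin{prop}\label{p3.3}
Consider a uniform set for which {\rm(\ref{e3.1})} holds with fixed $\sigma$ and $K$, and let $U'=\frac12U$. Then one has the following, with constants independent of $(B,L)$.
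\begin{itemize}
\item[\rm(a)] For each $k$ there are $N$ and $K$ such that $\|u\|_{C^k(U')}\le K\sum_{j=0}^N\|L^ju\|_{L_2(U)}$ for all $u\in C^\infty(U)$.
\item[\rm(b)] There are $n$ and $K$ such that
\[
|u(\tau,0)|^2\le K\tau^{-n}\sup_U|u(0,\cdot)|^2+K\tau\sup_{[0,\tau]\times U}|u|^2
\]
for all $\tau\in(0,1]$ and all smooth solutions of $\partial_tu+Lu=0$ on $[0,\tau]\times U$.
\end{itemize}
\end{prop}

\begin{proof}
Let $\chi''\prec\chi\prec\chi'$. The operator $\Lambda^s\chi''-\chi''T$ has order $s-1$. Hence $\|\chi''u\|_{(s+\sigma)}\le K(\|Tu\|_{(\sigma)}+\|\chi'u\|_{(s)})$. By (\ref{e3.1}) and (\ref{e3.2}) there is a $\mu'>0$ such that
\begin{equation}\label{e3.4}
\mu'\|\chi''u\|_{(s+\sigma)}^2\le2\RRe(TLu,Tu)+K\|\chi'u\|_{(s)}^2.
\end{equation}

`(a)'. By (\ref{e3.4}), $\|\chi''u\|_{(s+\sigma)}\le K(\|\chi'Lu\|_{(s)}+\|\chi'u\|_{(s)})$. Iterate this and use the Sobolev embedding.

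`(b)'. Fix $n$ with $n\sigma>2+\frac d2$. Choose cut-off functions $\chi_n\prec\chi_{n-1}\prec\ldots\prec\chi_{-n-1}$ which equal $1$ near $0$. For $0\le j<n$ inequality (\ref{e3.4}), with $s=j\sigma$ and $\chi_{j+1}\prec\chi\prec\chi_j$, reads
\[
\tfrac d{dt}\|Tu\|_2^2+\mu'\|\chi_{j+1}u\|_{((j+1)\sigma)}^2\le K\|\chi_ju\|_{(j\sigma)}^2.
\]
Multiply by $t^{j+1}$ and integrate. With $I_j=\int_0^\tau t^j\|\chi_ju\|_{(j\sigma)}^2\,dt$ one obtains $I_{j+1}\le KI_j$. Both $|u(t,0)|$ and $|\partial_tu(t,0)|=|Lu(t,0)|$ are bounded by $K\|\chi_nu(t)\|_{(n\sigma)}$. Therefore
\[
|u(\tau,0)|^2\le\frac K\tau\int_{\tau/2}^\tau\|\chi_nu\|_{(n\sigma)}^2\,dt
\le K\tau^{-n-1}I_0\le K\tau^{-n}m_0,
\]
where $m_j=\sup_{t\le\tau}\|\chi_ju(t)\|_2^2$. Next, (\ref{e3.2}) with $s=0$ gives
\[
m_{j+1}\le K\sup|u(0,\cdot)|^2+K\tau\,m_j.
\]
Using this for $j=-n-1,\ldots,-1$ one finds $m_0\le K\sup|u(0,\cdot)|^2+K\tau^{n+1}\sup|u|^2$.
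\end{proof}

\section{The generation theorem in the analytic case}\label{S4}

Cover $M$ by finitely many analytic coordinate balls in which the Riemannian measure is the Lebesgue measure, such that slightly smaller balls still cover $M$. Such coordinates are obtained by integrating the density in one variable. For $\eps\in(0,1]$ set
\[
A_\eps(\xi)=A(\xi)+\eps|\xi|^2,\qquad H_\eps=H-\eps\Delta,\qquad P_\eps=P-\eps\Delta,
\]
and let $h_\eps$ and $a_\eps$ be the corresponding forms. Condition (\ref{e1.1}) remains valid for the perturbed coefficients. Since $X$ is real,
\begin{equation}\label{e4.1}
\RRe a_\eps(u)\ge\kappa^{-1}h_\eps(u)-K\|u\|_2^2
\end{equation}
uniformly in $\eps$, and also for $\eps=0$. Let $S^\eps$ be the holomorphic semigroup on $L_2(M)$ associated with the strongly elliptic form $a_\eps$. By elliptic regularity it leaves $C^\infty(M)$ invariant. The next lemma is classical for real coefficients \cite{OR} and uses only smoothness.

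\begin{lemma}\label{l4.1}
For all $f\in C^\infty(M)$ the limit $S_tf=\lim_{\eps\downarrow0}S^\eps_tf$ exists in $C^\infty(M)$, locally uniformly in $t\ge0$. It defines a semigroup on $C^\infty(M)$ with $\frac d{dt}S_tf=-PS_tf$. If $S$ extends to a $C_0$-semigroup on $L_p(M)$ or on $C(M)$, then its generator is the closure of $-P$. In particular, $H$ is essentially self-adjoint.
\end{lemma}

\begin{proof}
In each coordinate ball the pairs $(A_\eps,P_\eps)$ form a uniform set. Choose an operator $T_j$ as in Lemma~\ref{l3.2} in each ball, such that $(\|u\|_2^2+\sum\|T_ju\|_2^2)^{1/2}$ is an equivalent norm on $H^s(M)$. By (\ref{e3.2}) and (\ref{e4.1}) the norm of $S^\eps_t$ on $H^s(M)$ is at most $Ke^{Kt}$, uniformly in $\eps$. Convergence follows from
\[
S^\eps_tf-S^{\eps'}_tf=(\eps-\eps')\int_0^tS^\eps_{t-t'}\,\Delta\,S^{\eps'}_{t'}f\,dt'.
\]
Finally, a dense invariant subspace of the domain of a generator is a core.
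\end{proof}

Take $\iota=(x,r,\eps)\in M\times(0,1]\times(0,1]$ as index. In the above coordinates the matrix fields $r^2A_\eps(x+\cdot\,)$ form an admissible family. Proposition~\ref{p2.2} gives a ball $U$ and charts $\Phi=\Phi_\iota\colon U\to M$ with $\Phi(0)=x$, which pull the Riemannian measure back to $J_\iota\,dz$ with $J_\iota$ constant. The family
\[
B=r^2\,\Phi^*A_\eps
\]
is admissible, and we choose $U$ so small that (\ref{e3.1}) holds. Set $U'=\frac12U$. By (\ref{e1.1}) the pull-backs of $r^2G$ and of $r^2\eps|\cdot|^2$ are bounded, hence admissible. For the drift, Lemma~\ref{l2.1}(b) gives
\[
r^2\,\Phi^*X=\nu_\iota Z_\iota,
\]
where $\nu_\iota\ge0$ and $(Z_\iota)$ is admissible and has no zero limit. We shall show that each condition in Theorem~\ref{t1} is equivalent to
\begin{equation}\tag{B}
\sup_\iota\nu_\iota<\infty.
\end{equation}
Under (B) the pull-backs of $r^2X$, $r^2P$ and $r^2P_\eps$ have coefficients which are bounded in $C^\infty(U)$. Since the Jacobians are constant, so do the pull-backs of their formal adjoints. Note also that a curve which is subunit for $A_\eps$ has Euclidean speed at most $K/r$ in the chart $\Phi$.

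\begin{lemma}\label{l4.2}
Suppose {\rm(B)} holds and let $D\in\{X,P,P^\dagger\}$. Then $\|Du\|_2\le K(\|Hu\|_2+\|u\|_2)$ for all $u\in C^\infty(M)$.
\end{lemma}

\begin{proof}
Let $D'$ be one of the operators $I$, $r^2D$, $r^2D^\dagger$ and $r^4H_\eps D$. Proposition~\ref{p3.3}(a), with $L=-\divv B\nabla$, gives
\begin{equation}\label{e4.2}
\sup_{\Phi_\iota(U')}|D'u|\le KJ_\iota^{-1/2}\sum_{j\le N}\|(r^2H_\eps)^ju\|_2.
\end{equation}
Choose $\delta>0$ such that $\{y:d_{A_\eps}(x,y)\le\delta r\}\subset\Phi_\iota(U')$ for all $\iota$. Let $F$ be a real even Schwartz function with $\supp\widehat F\subset[-\delta,\delta]$ and $F\ge1$ on $[-1,1]$. Fix $r$ and $\eps$, write $J_x=J_{(x,r,\eps)}$, and let $k$ be the smooth kernel of $F(rH_\eps^{1/2})$. By finite propagation speed (cf.\ \cite{CGT}), $k(x,y)=0$ if $d_{A_\eps}(x,y)>\delta r$.

Let $D'$ act in the first variable. Applying (\ref{e4.2}) to $u=F(rH_\eps^{1/2})f$ shows that $\|(D'k)(x,\cdot)\|_2\le KJ_x^{-1/2}$. This function has a support of measure at most $KJ_x$. So its $L_1$-norm is at most $K$. The same $L_2$-estimate with $D'=I$ and $\lambda^{2j}F(\lambda)$ instead of $F$ gives, by symmetry, $\|(r^2H_\eps)^jk(\cdot,y)\|_2\le KJ_y^{-1/2}$. Now use (\ref{e4.2}) with $u=k(\cdot,y)$ in the chart centred at $y$. It yields $|(D'k)(\cdot,y)|\le KJ_y^{-1}$, and hence $\|(D'k)(\cdot,y)\|_1\le K$. By Schur's test $\|D'F(rH_\eps^{1/2})\|_{2\to2}\le K$.

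Let $\Pi_0$ and $\Pi_j$, $j\ge1$, be the spectral projections of $H_\eps^{1/2}$ for $[0,1]$ and $(2^{j-1},2^j]$. Taking $r=2^{-j}$ gives $\|\Pi_jD\|\le K4^j$ and $\|H_\eps D\Pi_j\|\le K16^j$. Use the first estimate if $l\le j$ and the second if $l>j$ to obtain
\[
\|\Pi_lD\Pi_j\|\le K\,4^j\,4^{-|j-l|}.
\]
Hence $\|Du\|_2^2\le K\sum_j16^j\|\Pi_ju\|_2^2\le K\|(I+H_\eps)u\|_2^2$. Let $\eps\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
If (B) fails, then there is a sequence of indices along which $\nu\to\infty$ and $Z\to Z_\infty$ in $C^\infty(U)$, and there is a $z_0\in U'$ with $Z_\infty(z_0)\ne0$. We use this sequence in the first two implications.

\smallskip
`(i)$\Rightarrow$(B)'. Suppose that (B) fails. Fix a small $s>0$ such that the orbit of $z_0$ under $Z_\infty$ stays in $U'$ up to time $s$ and $e^{sZ_\infty}z_0\ne z_0$. The flow of $X$ takes $\Phi(z_0)$ to $\Phi(e^{sZ}z_0)$ in time $sr^2/\nu$. By (i) the control distance between these points is at most $Kr\nu^{-1/2}$. But a subunit curve for $A$ has speed at most $K/r$ in the chart. So eventually the distance is at least a fixed positive multiple of $r$. This is a contradiction.

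\smallskip
`(iv)$\Rightarrow$(B)'. Let $\|\cdot\|$ be the norm of the space in (iv). Then $\lambda\|u\|\le K\|(i\lambda+P)u\|$ for all large real $\lambda$ and all $u\in C^\infty(M)$. Suppose that (B) fails. Let $v\in C_c^\infty(U)$ and $\omega>0$, and take $u=v\circ\Phi^{-1}$ and $\lambda=\omega\nu/r^2$. The pull-back of $\nu^{-1}r^2P$ converges to $Z_\infty$ and the Jacobian is constant. Hence
\[
\omega\|v\|\le K\|(i\omega+Z_\infty)v\|,
\]
where the norm is now that of $L_p(U)$ or the supremum norm. Choose a real $\phi$ with $Z_\infty\phi=1$ near $z_0$, and take $v=\chi e^{-i\omega\phi}$ with $\chi\ne0$ supported near $z_0$. Then the right hand side is independent of $\omega$, which is absurd.

\smallskip
`(B)$\Rightarrow$(i)'. We claim that there is a $\rho>0$ such that for all $\iota$ each $z$ with $|z|\le\rho$ can be reached from $0$ in time $1$, within $U$, by a subunit curve for $B_\iota$. By compactness it suffices to prove this for the members of a convergent sequence which are close to its limit. Let $Y_1,\ldots,Y_d$ be the columns of the limit. By Krener's lemma \cite{Kre} there are $j_1,\ldots,j_d$ and an arbitrarily small $s^0\in\Ri^d$ at which $s\mapsto e^{s_dY_{j_d}}\cdots e^{s_1Y_{j_1}}0$ has an invertible derivative. Compose this map with $e^{-s^0_1Y_{j_1}}\cdots e^{-s^0_dY_{j_d}}$. The result is a local diffeomorphism which takes $s^0$ to $0$. The corresponding maps for the members of the sequence also take $s^0$ to $0$, and they converge in $C^2$. A fixed multiple of each column is subunit. So the claim follows from the inverse function theorem.

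Thus $d_{A_\eps}(x,\Phi(z))\le r$ if $|z|\le\rho$. By (B) the point $e^{tX}x$ is of this form if $|t|\le r^2/K$. So $d_{A_\eps}(x,e^{tX}x)\le K|t|^{1/2}$ for small $t$, and then for $|t|\le1$, uniformly in $\eps$. As $\eps\downarrow0$, a subsequence of the connecting curves converges uniformly to a curve $x(\cdot)$. For all smooth real $f$ it satisfies $|f(x(t_2))-f(x(t_1))|\le\int_{t_1}^{t_2}A(df)^{1/2}(x(t))\,dt$. Hence it is subunit for $A$.

\smallskip
`(B)$\Rightarrow$(iii)'. This is Lemma~\ref{l4.2}.

\smallskip
`(iii)$\Rightarrow$(ii)'. Set $R=I+\overline H$. Since $X^\dagger=-X-\divv X$, both $XR^{-1}$ and $R^{-1}X$ are bounded. By interpolation so is $R^{-1/2}XR^{-1/2}$. Together with (\ref{e1.1}) this gives $|a(u)|\le K(h(u)+\|u\|_2^2)$. Now use (\ref{e4.1}).

\smallskip
`(ii)$\Rightarrow$(iv)'. By \cite{AE1} Theorem~1.1, minus the operator associated with a densely defined sectorial form generates a holomorphic semigroup on $L_2(M)$. The operator associated with $a$ extends $P$.

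\smallskip
So far (B) and (i)--(iv) are equivalent, and `(v)$\Rightarrow$(iv)' is trivial. It remains to deduce (v), with the stated angle, from (B) and (ii). Let $0<\psi<\frac\pi2-\theta$. The forms $a_\eps$ are sectorial with the same $\gamma$ and $\theta$ as $a$. Hence, by (\ref{e4.1}),
\[
\RRe\big(e^{i\varphi}a_\eps(u)\big)\ge\kappa^{-1}\cos(\psi+\theta)\,h_\eps(u)-K\|u\|_2^2
\]
if $|\varphi|\le\psi$. Let $L$ be the pull-back of $e^{i\varphi}r^2P_\eps$. Then the pairs $(B,L)$ form a uniform set. Let $n$ and $K$ be as in Proposition~\ref{p3.3}(b) and fix $\tau\in(0,1]$ with $K\tau\le\frac12$.

Let $f\in C^\infty(M)$ and $u(t)=S^\eps_{te^{i\varphi}}f$. Then $u$ is smooth on $[0,\infty)\times M$, so $m=\sup_{[0,\tau]\times M}|u|$ is finite. Given $t\in(0,\tau]$ and $x\in M$, set $r=(t/\tau)^{1/2}$ and apply Proposition~\ref{p3.3}(b) to $(t',z)\mapsto u(r^2t',\Phi(z))$. It gives
\[
|u(t,x)|^2\le K\tau^{-n}\|f\|_\infty^2+\tfrac12m^2.
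\]
Hence $m^2\le2K\tau^{-n}\|f\|_\infty^2$. (A similar absorption argument is used in \cite{Ste}.) So $S^\eps_z$ is bounded on $C(M)$, uniformly for $\eps\in(0,1]$ and $z\in\Sigma_\psi$ with $|z|\le\tau$.

The operator $P^\dagger$ satisfies the same hypotheses, with drift $-X$. By duality $S^\eps_z$ is uniformly bounded on $L_1(M)$, and by interpolation on every $L_p(M)$. The semigroup law extends these bounds to bounded subsets of $\Sigma_\psi$. By Lemma~\ref{l4.1} and Vitali's theorem, $S$ extends on each of the spaces to a $C_0$-semigroup which is holomorphic on the interior of $\Sigma_\psi$. Its generator is the closure of $-P$, again by Lemma~\ref{l4.1}.
\end{proof}

\section{Applications}\label{S5}

\subsection{Square roots}

Whenever the semigroup is holomorphic, the Kato square root property holds.

\begin{cor}\label{c5.1}
Suppose the conditions of Theorem~{\rm\ref{t1}} hold and let $\overline P$ be the closure of $P$ in $L_2(M)$. Then $D((\omega I+\overline P)^{1/2})=D(\overline h)$ for all large $\omega$, with equivalent norms.
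\end{cor}

\begin{proof}
Set $T=\omega I+\overline P$ and $R=I+\overline H$. Lemma~\ref{l4.2} gives $\|Tu\|_2+\|T^*u\|_2\le K\|Ru\|_2$ on $D(R)$. By the Heinz inequality for $m$-accretive operators \cite{Kat}, the same estimate holds for the square roots of the three operators. On the other hand, (\ref{e4.1}) gives
\[
\|R^{1/2}u\|_2^2\le\kappa\RRe(T^{1/2}u,T^{*1/2}u)\le K\|T^{1/2}u\|_2\,\|R^{1/2}u\|_2
\]
for $u\in C^\infty(M)$. This space is a core for both $T^{1/2}$ and $R^{1/2}$.
\end{proof}

\subsection{Sums of squares}

Suppose that $A(\xi)=\sum_{j=1}^k|\xi(Y_j)|^2$ with real analytic vector fields $Y_j$. Write $Y_{[\alpha]}$ for their iterated commutators, with $|\alpha|\ge1$ the length.

\begin{cor}\label{c5.2}
The conditions of Theorem~{\rm\ref{t1}} hold if and only if there are $N$ and $K$ such that
\begin{equation}\label{e5.1}
|\xi(X)|\le K\sum_{|\alpha|\le N}r^{|\alpha|-2}\,|\xi(Y_{[\alpha]})|
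\end{equation}
for all $\xi\in T^*M$ and $r\in(0,1]$.
\end{cor}

\begin{proof}
Let $W_1,\ldots,W_d$ be an analytic orthonormal frame in each coordinate ball. Set $\widetilde Y_j=r\,\Phi^*Y_j$ and $\widetilde W_l=r\eps^{1/2}\Phi^*W_l$. Then $B=\sum\widetilde Y_j\otimes\widetilde Y_j+\sum\widetilde W_l\otimes\widetilde W_l$. So these vector fields are bounded, hence admissible, and their commutators are admissible too. If (\ref{e5.1}) holds, then $r^2\Phi^*X$ is therefore bounded, which gives (B).

Conversely, the columns of $B$ are combinations of the $\widetilde Y_j$ and $\widetilde W_l$ with admissible coefficients. By (B) and the first sentence in the proof of Lemma~\ref{l3.1}, the vector $(r^2\Phi^*X)(0)$ is a combination with bounded coefficients of their commutators of length at most $N$. Hence
\[
r^2X(x)=\sum_{|\alpha|\le N}c_\alpha\,r^{|\alpha|}\,Y_{[\alpha]}(x)+O(\eps^{1/2})
\]
with $|c_\alpha|\le K$. Let $\eps\downarrow0$.
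\end{proof}

\begin{exam}
Let $k\ge1$ and $l\ge0$ be integers. On $\Ti^2$ consider
\[
\partial_x^2+(\sin x)^{2k}\,\partial_y^2+(\sin x)^l\,\partial_y.
\]
It generates a holomorphic semigroup if and only if $l\ge k-1$. For sufficiency use the commutator of length two in (\ref{e5.1}) where $\sin x$ is small. For necessity take $\xi=dy$ and $r=|x|\to0$.
\end{exam}

\begin{exam}\label{x5.4}
On $\Ti^3$, with variables $(x,y,s)$, take
\[
Y_1=\partial_x,\qquad Y_2=(\sin^2x+\sin^2s)\,\partial_y,\qquad X=\sin s\,\partial_y.
\]
At $x=0$ one sees that $X$ is not a combination of $Y_1$, $Y_2$ and $[Y_1,Y_2]$ with bounded coefficients. But
\[
2|\sin s|\le r^{-1}\sin^2s+r\le r^{-1}(\sin^2x+\sin^2s)+|\sin2x|+2r|\cos2x|.
\]
So (\ref{e5.1}) holds with $N=3$, and the semigroup is holomorphic on all the spaces.
\end{exam}

\section{The smooth case}\label{S6}

For a smooth real $1$-form $w=w_1dx_1+w_2dx_2$ on $\Ti^2$ let $H_w=-\sum_j(\partial_{x_j}+w_j\partial_y)^2$. Let $S^w$ be its semigroup, which is symmetric and submarkovian. On functions $u(x)e^{i\eta y}$, with $\eta\in\Zi$, the operator $H_w$ acts as the magnetic Laplacian with form
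\[
q_\eta(u)=\int_{\Ti^2}|du+i\eta w\,u|^2\,dx.
\]
We use thin flux tubes which are invisible for some frequencies $\eta$ and act as small holes for the others. This lets the single variable $y$ imitate many independent variables. The proof combines a two-point computation as in Weissler \cite{Wei}, the magnetic Hardy inequality of Laptev--Weidl \cite{LW} and the small-hole asymptotics of Rauch--Taylor \cite{RT}. Except in Step~2 below, all measures are normalized.

\begin{lemma}\label{l6.1}
Let $p\in(1,2)$, $\varphi\in(\theta_p,\frac\pi2)$ and $n\in\Ni$. Then there exist a smooth $w$, a number $z\ne0$ with $\arg z=\varphi$ and trigonometric polynomials $f,g$ in $y$ such that $|(S^w_zf,g)|>n\,\|f\|_p\|g\|_{p'}$.
\end{lemma}

\begin{proof}
\step1 Set $Q(\zeta)=(p-1)(\RRe\zeta)^2+(\IIm\zeta)^2$. Then
\[
\|1+\delta\zeta\cos\|_p^p=1+\tfrac p4\,\delta^2Q(\zeta)+O(\delta^3)
\]
on $\Ti$. Take $\zeta=1-i\sqrt{p-1}$. The derivative of $Q(e^{-te^{i\varphi}}\zeta)$ at $t=0$ equals $2(2-p)\sqrt{p-1}\,\sin\varphi-4(p-1)\cos\varphi$. It is positive since $\tan\varphi>\tan\theta_p=2\sqrt{p-1}/(2-p)$. So we can fix $z_0$ with $\arg z_0=\varphi$ and $\delta>0$ such that
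\[
\|1+\delta e^{-z_0}\zeta\cos\|_p>\|1+\delta\zeta\cos\|_p.
\]

Let $E_m$ be the average over translations by the subgroup $\Zi_m\subset\Ti$ of order $m$. Passing to Riemann sums, one finds a $c>1$ such that $e^{-z_0(I-E_m)}$ has norm at least $c$ on $L_p(\Zi_m)$ for all large $m$. Choose $N$ with $c^N>n$ and distinct large primes $m_1,\ldots,m_N$. Set $R=\prod_ke^{-z_0(I-E_{m_k})}$. The subgroups $\Zi_{m_k}$ generate their direct product, and on each coset of this product $R$ acts as a tensor product. Hence $R$ has norm at least $c^N$ on $L_p(\Ti)$. Choose trigonometric polynomials with $|(Rf,g)|>n\|f\|_p\|g\|_{p'}$. Note that
\[
Re^{i\eta y}=e^{-z_0\nu(\eta)}e^{i\eta y},\qquad\nu(\eta)=\#\{k:m_k\nmid\eta\}.
\]

\step2 Fix distinct points $\zeta_1,\ldots,\zeta_N\in\Ti^2$ and use a complex coordinate $x$ near each of them. Let $\rho>0$ be small. The function $\arg\frac{x-\zeta_k}{x-\zeta_k-\rho}$ is single valued off the segment $[\zeta_k,\zeta_k+\rho]$. Let $\vartheta_k$ be its product with a cut-off function which equals $1$ for $|x-\zeta_k|\le2\rho$ and is supported in $|x-\zeta_k|<3\rho$. Then $d\vartheta_k$ extends smoothly across the open segment and has periods $\pm2\pi$ around its end points. Set
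\[
w=\chi\sum_km_k^{-1}\,d\vartheta_k,
\]
where $\chi$ is smooth, vanishes near the $2N$ end points and equals $1$ outside the discs of radius $e^{-1/\rho}$ around them. Set $T=2\pi|\log\rho|$. Fix $\eta$ and write $\nu=\nu(\eta)$. We claim the following for $\rho\downarrow0$, with the Lebesgue measure on $\Ti^2$.
\begin{itemize}
\item[(a)] There are $u_\rho$ with $u_\rho\to1$ in $L_2$ and $Tq_\eta(u_\rho)\to\nu\|1\|_2^2$.
\item[(b)] If $\|u_\rho\|_2=1$ and $Tq_\eta(u_\rho)$ is bounded along a sequence, then a subsequence of $(u_\rho)$ converges in $L_2$ to a constant, and $\liminf Tq_\eta(u_\rho)\ge\nu$.
\end{itemize}

For (a) take $u_\rho=\phi\prod_{m_k|\eta}e^{-i\eta\vartheta_k/m_k}$. The exponentials have no jump across the segments. The real function $\phi$ is a product of logarithmic cut-offs. If $m_k\nmid\eta$, it rises from $0$ to $1$ between the radii $3\rho$ and $1/|\log\rho|$ around $\zeta_k$. This costs energy $(2\pi+o(1))/|\log\rho|$. If $m_k\mid\eta$, it rises between the radii $e^{-1/\rho}$ and $\rho/2$ around both end points, which costs $O(\rho)$. Since $q_\eta(u_\rho)=\int|d\phi|^2$ and $\|1\|_2^2=4\pi^2$, this proves (a).

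For (b) note that $w=0$ outside the discs of radius $3\rho$. So a subsequence converges to a constant in $L_{2,\rm loc}$ away from the $\zeta_k$. By the diamagnetic inequality $\int|d|u_\rho||^2\le q_\eta(u_\rho)\to0$. Hence $|u_\rho|\to\frac1{2\pi}$ in $H^1$, and the subsequence converges in $L_2$. Let $m_k\nmid\eta$ and $s\in[\frac\rho4,\frac\rho2]$. The integral of $\eta w$ over the circle $|x-\zeta_k|=s$ is $2\pi\eta/m_k$. Expansion in a Fourier series on this circle gives
\[
\oint|u_\rho|^2\le m_k^2s^2\oint|du_\rho+i\eta w\,u_\rho|^2.
\]
So there are such radii $s_\rho$ for which the mean of $|u_\rho|$ over the circle tends to $0$. Over a circle of small fixed radius $s_0$ the mean tends to $\frac1{2\pi}$. Therefore the energy of $|u_\rho|$ between the two circles is at least
\[
\frac{2\pi\,(\frac1{2\pi}-o(1))^2}{\log(s_0/s_\rho)}=\frac{1-o(1)}T.
\]
Summing over $k$ gives (b).

\step3 By (a) and (b) the lowest eigenvalue of $Tq_\eta$ tends to $\nu(\eta)$, its spectral projection tends to the projection onto the constants, and the second eigenvalue tends to infinity. Since $\RRe z_0>0$ and $f$ contains finitely many frequencies, $S^w_{Tz_0}f\to Rf$ in $L_2(\Ti^3)$. Take $\rho$ small and $z=Tz_0$.
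\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
Let $(p_n,\varphi_n)$ be a sequence in which each rational pair with $p\in(1,2)$ and $\varphi\in(\theta_p,\frac\pi2)$ occurs infinitely often. Let $w^n,z_n,f_n,g_n$ be given by Lemma~\ref{l6.1}. Choose disjoint discs in $\Ti^2$, and in the $n$-th disc cut-off functions $0\ne v_n\prec\chi_n$ with
\[
\|v_n\|_{p_n}\|v_n\|_{p_n'}\le2\|v_n\|_2^2.
\]
This holds if $v_n$ is close to an indicator function. Set
\[
w_j(x)=\sum_n\frac{l_n}{k_n}\,\chi_n(x)\,w^n_j(l_nx),
\]
with $l_n,k_n\in\Ni$ to be chosen.

Fix $n$ and write $l,k,v,z,f,g$ without the index. Let $F(\zeta)=S^{w^n}_\zeta f$, which is smooth on $\Ti^3$, and set
\[
u(\zeta)(x,y)=v(x)\,F(l^2\zeta)(lx,ky).
\]
On the support of $v$ the operator $H_w$ is a rescaled copy of $l^2H_{w^n}$. So only terms containing a derivative of $v$ contribute to $(\partial_\zeta+H_w)u$. They are $O(l)$ on the segment from $0$ to $z/l^2$. Since $S^w$ is contractive on $L_2$ in the right half-plane, Duhamel's formula gives
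\[
\|S^w_{z/l^2}\,u(0)-u(z/l^2)\|_2=O(l^{-1}),
\]
uniformly in $k$ and in the other summands of $w$. The inner product of $u(z/l^2)$ with $v(x)g(ky)$ does not depend on $k$. By the Riemann--Lebesgue lemma it tends to $\|v\|_2^2\,(S^{w^n}_zf,g)$ as $l\to\infty$. Hence we can choose $l_n$, independently of all the $k$'s, such that $|z_n|\le l_n^2$ and
\[
\|S^w_{z_n/l_n^2}\|_{p_n\to p_n}\ge n/3.
\]
Then choose the $k_n$ so large that the series for $w$ converges in $C^\infty(\Ti^2)$.

Suppose that $p\in[1,2)$, $\psi\in(\theta_p,\frac\pi2)$ and that $S^w_z$ is bounded on $L_p$, uniformly for $z\in\Sigma_\psi$ with $|z|\le1$. By interpolation the same is true on $L_q$ for all $q\in(p,2)$. Choosing rational $q$ and $\varphi$ with $\theta_q<\varphi<\psi$ gives a contradiction. So the angle on $L_p$ is at most $\theta_p$, and there is no holomorphy on $L_1$. The statements for $p>2$ and for $C(\Ti^3)$ follow by duality. The angle is at least $\theta_p$ by \cite{LP}.
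\end{proof}

\end{document}
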